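\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bS}{\mathbf S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bD}{\mathbf D}
\newcommand{\bhW}{\widehat{\mathbf W}}
\newcommand{\tV}{\widetilde{\mathbf V}}
\newcommand{\tj}{\widetilde{\jmath}}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\op}{\overline{p}}
\newcommand{\plus}{\xrightarrow{+1}}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the Fourier--Radon comparison]{A Short Proof of the
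Fourier--Radon Comparison for Mixed Hodge Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dirks's theorem comparing the Fourier-Laplace transform
with the $k$-plane Radon transform for mixed Hodge modules. A localization
triangle is characterized by two vanishing conditions, and these can be tested
on constructible complexes. In the case at hand they hold because a half-ball is
contractible.
\end{abstract}

\maketitle

\section{Introduction}

Chen and Dirks \cite{CD} lifted the Fourier-Laplace transform to monodromic
mixed Hodge modules by expressing it through vanishing cycles. Other lifts
exist, so we begin by fixing the formula. Write $D(X)=D^b({\rm MHM}(X))$. On
$\A^N_z\times\A^N_y$ consider the function $g=\sum z_iy_i$, the projection $p$
to $\A^N_z$, and the embedding $\sigma$ of $\{0\}\times\A^N_y$. As in
\cite{CD,Dirks}, put
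\[ \FL=\sigma^*\phi_g\,p^![-N]\colon D(\A^N_z)\to D(\A^N_y).\]
The formula makes sense for every object, and monodromicity will play no role
below.

The main theorem of \cite{Dirks} compares this functor with the Radon transform.
We give a simpler proof, which passes through the following statement. Let
$b\colon Y\to B$ be a vector bundle on a smooth complex variety, with zero
section $s\colon B\to Y$ and complementary open embedding $u$. Let $h$ be a
regular function on $Y$ which is linear on the fibers. Put
\[ Z_h=\{x\in B \mid h|_{Y_x}=0\},\qquad C_h=B\setminus Z_h,\]
and let $i\colon Z_h\to B$ and $j\colon C_h\to B$ be the inclusions.

\begin{thm}\label{thm-Localization}
The following two exact triangles of functors $D(B)\to D(B)$ are naturally
isomorphic:
\[ s^!\phi_h\bigl(s_*s^!b^!\to b^!\to u_*u^*b^!\plus\bigr),\qquad
   {\rm id}\to i_*i^*\to j_!j^*[1]\plus.\]
So are the following two:
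\[ s^*\phi_h\bigl(u_!u^*b^*\to b^*\to s_*s^*b^*\plus\bigr),\qquad
   j_*j^*[-1]\to i_*i^!\to{\rm id}\plus.\]
The same holds with the unipotent part $\phi_{h,1}$ in place of $\phi_h$.
\end{thm}

\begin{rmk}
The isomorphism of the middle terms is a form of Davison's dimensional reduction
theorem \cite[Thm.~A.1]{Davison}. Kinjo \cite[Sect.~4]{Kinjo} reproved that
theorem using the Fourier-Sato transform of the specialization. For a trivial
bundle, Theorem \ref{thm-Localization} is \cite[Thm.~1.3]{Dirks}, where it is
deduced from Davison's theorem. We use none of these results.
\end{rmk}

We turn to the Radon transform, keeping the notation of \cite{Dirks}. Let $\bV$
be a vector space of dimension $n+1$, with dual $\widehat{\bV}$ and space of
lines $\P$. Fix $1\le k\le n$ and put $N=k(n+1)$. The space
$\bhW=\widehat{\bV}^k$ is dual to $\bV^k$, so that
$\FL\colon D(\bV^k)\to D(\bhW)$. The linearly independent $k$-tuples form an
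open subset $r\colon\bS(k,n)\to\bhW$. Taking common zeros gives a smooth map
$\pi\colon\bS(k,n)\to\bG$ to the Grassmannian of $(n-k)$-planes in $\P$. Let
$Z\subseteq\P\times\bG$ be the incidence variety and $C$ its complement. We
write $\pi_1,\pi_2$ for the projections of $\P\times\bG$ to $\P$ and $\bG$, and
add a superscript $Z$ or $C$ for their restrictions.

On the Fourier side, let
\[ \tV=\{(\ell,v_1,\dots,v_k)\in\P\times\bV^k\mid v_1,\dots,v_k\in\ell\},\]
with projections $\tp\colon\tV\to\P$ and $\tj\colon\tV\to\bV^k$. The first is
the vector bundle $\mathcal O_{\P}(-1)^{\oplus k}$ and the second is a
projective morphism. Let $E\cong\P$ be the zero section. A subscript $\circ$
denotes restriction to $\tV\setminus E$, and $\eta=\tj|_E\colon\P\to\bV^k$ is
the constant map to the origin. Localizing along $E$ and applying $\FL\tj_*$
gives exact triangles
\begin{gather}
\FL\eta_*\to\FL\tj_*\tp^!\to\FL\tj_{\circ*}\tp_\circ^!\plus,\label{eq-F1}\\
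\FL\tj_{\circ!}\tp_\circ^*\to\FL\tj_*\tp^*\to\FL\eta_*\plus.\label{eq-F2}
\end{gather}
For $\mathcal D$-modules, the comparison with the Radon transform goes back to
Brylinski \cite{Brylinski}, D'Agnolo and Eastwood \cite{DE}, and Reichelt
\cite{Reichelt}. For mixed Hodge modules it reads as follows.

\begin{thm}[{\cite[Thm.~1.5]{Dirks}}]\label{thm-Radon}
As an exact triangle of functors $D(\P)\to D(\bS(k,n))$, the image of
\eqref{eq-F1} under $r^*$ is naturally isomorphic to
\begin{equation}\label{eq-R1}
\pi^*\bigl(\pi_{2*}\pi_1^*\to\pi^Z_{2*}\pi_1^{Z*}\to
\pi^C_{2!}\pi_1^{C*}[1]\plus\bigr)(N)[N],
\end{equation}
and the image of \eqref{eq-F2} under $r^*$ is naturally isomorphic to
\begin{equation}\label{eq-R2}
\pi^!\bigl(\pi^C_{2*}\pi_1^{C!}[-1]\to\pi^Z_{2!}\pi_1^{Z!}\to
\pi_{2!}\pi_1^!\plus\bigr)[-N].
\end{equation}
\end{thm}

We also obtain the stronger version over all of $\bhW$ (Proposition
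\ref{prop-Affine}), which is the one applied to GKZ systems in
\cite[Sect.~6]{Dirks}.

The idea is not to construct the comparison maps by hand. A triangle
$A\to A'\to A''\plus$ with $j^*A'=0$ and $i^*A''=0$ is a localization triangle
in exactly one way. The two conditions only concern the underlying sheaves,
where they are checked by computing cohomology on half-balls. This replaces
three ingredients of the proof in \cite{Dirks}: Davison's theorem together with
the diagram that lifts it to triangles, the contraction isomorphisms for
monodromic objects, and the passage to a $\mathbf G_m$-torsor followed by
descent (see Remark \ref{rmk-Descent}).

\begin{rmk}
The base change steps in Section \ref{sect-Radon}, including the move from
$\bV^k$ to $\tV$, follow \cite[Sect.~5]{Dirks}. Computing with real half-spaces
is the standard method for the Fourier-Sato transform; see
\cite[Sect.~3.7]{KS}, \cite{Brylinski} and, in the setting of Hodge modules,
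\cite{Virk}. Lemma \ref{lem-HalfBall}(1) is well known; compare
\cite[Lem.~3.2]{Dirks}. Lemma \ref{lem-Recognition} is a variant of
\cite[1.1.9--1.1.10]{BBD}. A related uniqueness statement, credited to Gallauer,
is used in \cite[Lem.~4.4]{Dirks} to fill in the last of three comparison maps.
Our contribution is only the shorter route through these ideas.
\end{rmk}

\noindent{\bf Outline of Paper.} Section \ref{sect-Background} lists the general
facts that we quote. Theorem \ref{thm-Localization} is proved in Section
\ref{sect-Localization}, and Theorem \ref{thm-Radon} in Section
\ref{sect-Radon}.

\section{Background}\label{sect-Background}

All functors are derived, and sheaves are taken in the analytic topology.

\subsection{Mixed Hodge modules}
We use the six functors and the duality $\bD$ on the categories $D(X)$, with
base change and localization triangles \cite[Sect.~4]{SaitoMHM}. If $f$ is
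smooth of relative dimension $d$, then $f^!\cong f^*(d)[2d]$. The functor
$\rat\colon D(X)\to D^b_c(X,\Q)$ commutes with these operations, and $\rat M=0$
implies $M=0$.

For a closed subvariety $i\colon T\to X$ with open complement $j$, we denote the
two rotated localization triangles of $K\in D(X)$ by
\[ \Delta_T(K)=\bigl(K\to i_*i^*K\to j_!j^*K[1]\plus\bigr),\]
\[ \nabla_T(K)=\bigl(j_*j^*K[-1]\to i_*i^!K\to K\plus\bigr).\]
For $f\colon X'\to X$, base change gives
\begin{equation}\label{eq-BC}
f^*\Delta_T\cong\Delta_{f^{-1}T}\,f^*,\qquad
f^!\nabla_T\cong\nabla_{f^{-1}T}\,f^!.
\end{equation}
To shift or twist a triangle of functors, we shift or twist its argument.

\subsection{Vanishing cycles}
For a regular function $f$ on $X$, Saito's vanishing cycle functor is a
triangulated functor $\phi_f\colon D(X)\to D(X)$ whose values are supported on
$X_0=\{f=0\}$. It has $\phi_{f,1}$ as a direct summand. Under $\rat$ it becomes
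the topological vanishing cycle functor, shifted so as to preserve perverse
sheaves, which we also call $\phi_f$. We need two properties on the level of
Hodge modules.
\begin{enumerate}
\item[(V1)] On objects supported on $X_0$, both $\phi_f$ and $\phi_{f,1}$ are
naturally the identity. (The nearby cycles vanish; see
\cite[Cor.~2.24]{SaitoMHM}.)
\item[(V2)] If $J\colon X'\to X$ is projective, there is a natural isomorphism
$\phi_fJ_*\cong J_*\phi_{f\circ J}$; see \cite[Thm.~2.14]{SaitoMHM} and
\cite[Sect.~5]{SaitoFormalism}.
\end{enumerate}
The remaining facts concern sheaves only.
\begin{enumerate}
\item[(V3)] Let $v\colon\{\re f<0\}\to X$ be the inclusion. For
$F\in D^b_c(X,\Q)$ one has
$(\phi_fF)|_{X_0}\cong(R\Gamma_{\{\re f\ge0\}}F)|_{X_0}$
\cite[Lem.~1.3.2]{Schurmann}, \cite[Ex.~VIII.13]{KS}. Thus there is an exact
triangle
\[ (\phi_fF)|_{X_0}\to F|_{X_0}\to(v_*v^*F)|_{X_0}\plus.\]
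\item[(V4)] For $F\in D^b_c(X,\Q)$ one has $\bD\phi_fF\cong\phi_f\bD F$
\cite{Massey}.
\item[(H)] If $\beta\colon O'\to O$ is a topological fiber bundle whose fiber is
a non-empty convex open subset of $\C^m$, then $H^*(O,K)\to H^*(O',\beta^*K)$ is
bijective for every bounded complex of sheaves $K$ on $O$
\cite[Sect.~2.7]{KS}.
\end{enumerate}

\section{Localization Triangles}\label{sect-Localization}

We keep the notation of Theorem \ref{thm-Localization}. The first lemma contains
all the geometry that we need.

\begin{lem}\label{lem-HalfBall}
Let $K\in D^b_c(B,\Q)$. Then
\begin{enumerate}
\item $\phi_hb^*K$ vanishes on $b^{-1}(C_h)$,
\item $s^*\phi_hu_!u^*b^*K\cong j_*j^*K[-1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ be the rank of $Y$ and let $v\colon\Omega=\{\re h<0\}\to Y$ be the
inclusion.

(1) Let $y$ be a point over $C_h$ with $h(y)=0$. Trivialize $Y$ near $b(y)$ so
that $h$ is the first fiber coordinate. Then $y$ has a basis of neighborhoods
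$O\times U$, with $O\subseteq B$ open and $U\subseteq\C^m$ an open ball centered
at a point of $\{h=0\}$. The set $(O\times U)\cap\Omega$ is the product of $O$
with an open half-ball. By (H), the cohomology of $b^*K$ on either set is
$H^*(O,K)$. Hence $b^*K\to v_*v^*b^*K$ is an isomorphism at $y$, and (V3) gives
the claim.

(2) Put $F=u_!u^*b^*K$. Then $s^*F=0$. Also $v^*F=v^*b^*K$, since $\Omega$
misses the zero section. So (V3) gives
\[ s^*\phi_hF[1]\cong s^*v_*v^*b^*K.\]
As $b(\Omega)\subseteq C_h$, we have $v^*b^*K=v^*b^*j_*j^*K$. The unit
${\rm id}\to v_*v^*$ therefore yields a morphism
\[ j_*j^*K=s^*b^*j_*j^*K\longrightarrow s^*v_*v^*b^*K.\]
To compute it at $x\in B$, fix a trivialization of $Y$ near $x$. The map on
stalk cohomology is the direct limit of the pull-back maps
\begin{equation}\label{eq-Stalk}
H^*(O\cap C_h,K)\longrightarrow H^*\bigl((O\times U)\cap\Omega,\,b^*K\bigr),
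\end{equation}
where $O$ runs over the small open neighborhoods of $x$ and $U$ over the open
balls centered at $0\in\C^m$. Locally on $O\cap C_h$, a continuous unitary
change of the fiber coordinates turns $h$ into a positive multiple of the first
coordinate. Such a change preserves $U$. Hence
$(O\times U)\cap\Omega\to O\cap C_h$ is a fiber bundle whose fiber is an open
half-ball, and \eqref{eq-Stalk} is bijective by (H).
\end{proof}

The second lemma is formal.

\begin{lem}\label{lem-Recognition}
Let $i\colon T\to B$ be a closed embedding with open complement $j$.
\begin{enumerate}
\item An exact triangle $A\to A'\to A''\plus$ in $D(B)$ with $j^*A'=0$ and
$i^*A''=0$ is isomorphic to $\Delta_T(A)$.
\item An exact triangle $A''\to A'\to A\plus$ in $D(B)$ with $j^*A'=0$ and
$i^!A''=0$ is isomorphic to $\nabla_T(A)$.
\end{enumerate}
In each case there is exactly one isomorphism which is the identity on $A$, and
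it is natural with respect to morphisms of triangles.
\end{lem}

\begin{proof}
Duality exchanges the two statements, so we treat (1). By hypothesis, both arrows
in $i_*i^*A\to i_*i^*A'\leftarrow A'$ are invertible. They identify $A\to A'$
with the unit $A\to i_*i^*A$, and this identification extends to an isomorphism
of triangles.

The triangle $\Delta_T(A)$ itself satisfies the hypotheses. So uniqueness and
naturality both follow if we show that a morphism $(0,\delta',\delta'')$ between
two such triangles $(A_1,A_1',A_1'')$ and $(A_2,A_2',A_2'')$ is zero. The
composite of $\delta'$ with $A_1\to A_1'$ vanishes, as does the composite of
$\delta''$ with $A_2''\to A_2[1]$. Thus each of $\delta',\delta''$ factors
through a morphism $A_1''\to A_2'$. But $A_1''\cong j_!j^*A_1''$, so
\[ \Hom(A_1'',A_2')=\Hom(j^*A_1'',j^*A_2')=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Localization}]
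Let $K\in D(B)$. By (V1) and $b\circ s={\rm id}$, the two triangles involving
$\phi_h$ take the form
\begin{gather*}
K\to s^!\phi_hb^!K\to s^!\phi_hu_*u^*b^!K\plus,\\
s^*\phi_hu_!u^*b^*K\to s^*\phi_hb^*K\to K\plus,
\end{gather*}
functorially in $K$. It suffices to verify the vanishing hypotheses of Lemma
\ref{lem-Recognition}, and we may do so after applying $\rat$.

Both middle terms are killed by $j^*$, by Lemma \ref{lem-HalfBall}(1) and
because $b^!$ is a shift of $b^*$. By Lemma \ref{lem-HalfBall}(2), the complex
$s^*\phi_hu_!u^*b^*K$ is killed by $i^!$. The same holds with $\bD K$ in place
of $K$, and then (V4) gives
\[ i^*s^!\phi_hu_*u^*b^!K\cong\bD\bigl(i^!s^*\phi_hu_!u^*b^*\bD K\bigr)=0.\]
These vanishings pass to the direct summand $\phi_{h,1}$, which proves the last
assertion.
\end{proof}

\section{Radon Transform}\label{sect-Radon}

From now on $B=\P\times\bhW$, with projections $\op\colon B\to\P$ and
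$\rho\colon B\to\bhW$. It contains the incidence variety
\[ Z'=\{(\ell,\lambda_1,\dots,\lambda_k)\mid
\lambda_1|_\ell=\dots=\lambda_k|_\ell=0\}.\]
We first prove the comparison over $\bhW$; compare \cite[Prop.~5.3]{Dirks}.

\begin{prop}\label{prop-Affine}
For $M\in D(\P)$, put $K=\op^!M[-N]\cong\op^*M(N)[N]$. The triangles
\eqref{eq-F1} and \eqref{eq-F2}, evaluated at $M$, are isomorphic to
$\rho_*\Delta_{Z'}(K)$ and $\rho_*\nabla_{Z'}(K)$ respectively, naturally in
$M$.
\end{prop}

\begin{proof}
Let $Y=\tV\times\bhW$. It is a vector bundle over $B$ via
$b=\tp\times{\rm id}$, with zero section $s$. Let $a\colon Y\to\tV$ be the
projection and put $J=\tj\times{\rm id}$. In the diagram
\[\begin{tikzcd}
B \ar[r,"s"] \ar[d,"\rho"] & Y \ar[r,"a"] \ar[d,"J"] & \tV \ar[d,"\tj"]\\
\bhW \ar[r,"\sigma"] & \bV^k\times\bhW \ar[r,"p"] & \bV^k
\end{tikzcd}\]
both squares are Cartesian and the vertical maps are projective. The function
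$h=g\circ J=\sum\lambda_i(v_i)$ is linear on the fibers of $b$, and $Z_h=Z'$.

Base change in the right square and (V2) give
\[ \phi_gp^!\tj_*\cong\phi_gJ_*a^!\cong J_*\phi_ha^!.\]
Lemma \ref{lem-HalfBall}(1), applied to the vector bundle $p$ and the function
$g$, shows that the values of this functor are supported on
$p^{-1}(0)=\sigma(\bhW)$. On such objects $\sigma^!$ and $\sigma^*$ agree.
Applying each of them and using base change in the left square, we obtain
\begin{equation}\label{eq-Key}
\rho_*s^!\phi_ha^![-N]\;\cong\;\FL\tj_*\;\cong\;\rho_*s^*\phi_ha^![-N].
\end{equation}

The map $a$ is smooth of relative dimension $N$ and $a^{-1}(E)=s(B)$. So the
functor $a^![-N]\cong a^*(N)[N]$ carries both localization triangles along $E$
to those along $s(B)$. Moreover $\tp\circ a=\op\circ b$, whence
\[ a^!\tp^!M[-N]\cong b^!K,\qquad a^!\tp^*M[-N]\cong b^*K.\]
By the left and right halves of \eqref{eq-Key} respectively, the triangles
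\eqref{eq-F1} and \eqref{eq-F2} become
\begin{gather*}
\rho_*s^!\phi_h\bigl(s_*s^!b^!K\to b^!K\to u_*u^*b^!K\plus\bigr),\\
\rho_*s^*\phi_h\bigl(u_!u^*b^*K\to b^*K\to s_*s^*b^*K\plus\bigr).
\end{gather*}
Theorem \ref{thm-Localization} identifies these with $\rho_*\Delta_{Z'}(K)$ and
$\rho_*\nabla_{Z'}(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Radon}]
The subvarieties $Z'$ and $Z$ have the same preimage $Z''$ in
$\P\times\bS(k,n)$. Let $q_1,q_2$ be the two projections of this product. Proper
base change and \eqref{eq-BC} give
\begin{gather*}
r^*\rho_*\Delta_{Z'}\,\op^*\cong q_{2*}\Delta_{Z''}\,q_1^*
   \cong\pi^*\pi_{2*}\Delta_Z\,\pi_1^*,\\
r^!\rho_*\nabla_{Z'}\,\op^!\cong q_{2*}\nabla_{Z''}\,q_1^!
   \cong\pi^!\pi_{2*}\nabla_Z\,\pi_1^!.
\end{gather*}
Apply $(N)[N]$ to the first line and $[-N]$ to the second. Since
$\pi_{2*}=\pi_{2!}$, the right hand sides become \eqref{eq-R1} and
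\eqref{eq-R2}. Since $r^!=r^*$, Proposition \ref{prop-Affine} identifies the
left hand sides with $r^*$ of \eqref{eq-F1} and \eqref{eq-F2}.
\end{proof}

\begin{rmk}
The proof of Proposition \ref{prop-Affine} applies without change when $\P$ is
replaced by any smooth projective variety $X$, the bundle $\tV$ by any subbundle
of $X\times\A^N_z$, and $Z'$ by the annihilator of that subbundle in
$X\times\A^N_y$.
\end{rmk}

\begin{rmk}\label{rmk-Descent}
In \cite{Dirks}, the bundle $Y$ is trivialized over the $\mathbf G_m$-torsor
$(\bV\setminus\{0\})\times\bhW\to B$. The isomorphism obtained there is then
descended by full faithfulness of pull-back \cite[Lem.~5.2]{Dirks}. On derived
categories this step needs a further argument: the Chern class of
$\mathcal O_{\P}(1)$ is a non-zero morphism $\Q^H_B\to\Q^H_B(1)[2]$ whose
pull-back to the torsor is zero. The question does not arise above, because the
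hypotheses of Lemma \ref{lem-Recognition} are local on $B$.
\end{rmk}

\end{document}
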